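\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Bai}{\mathcal{N}}
\newcommand{\Can}{2^\omega}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\pI}{\mathbf{I}}
\newcommand{\pII}{\mathbf{II}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\Dtwo}{D_2(\bSigma^0_2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Table games and the classification of zero-dimensional Borel groups}
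\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which zero-dimensional Borel spaces carry the structure of a topological group, a problem left open by van Engelen. A zero-dimensional Borel group which is not locally compact is homeomorphic to its square, and it is homeomorphic to $\omega^\omega$, to $\Q\times\omega^\omega$, or to an ideal on $\omega$. The proof goes through an exact description of the Wadge classes of Borel subgroups of Polish groups, in terms of the tables with control rows of Motto Ros. Under the Axiom of Determinacy the Borel assumption can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Wadge's games \cite{wadge} compare sets of reals, but they also decide whether spaces are homeomorphic. Steel \cite{steelhomeo} showed that a sufficiently uniform subset of the Cantor space is determined, up to homeomorphism, by its Wadge class and its Baire category. Building on this, van Engelen \cite{vethesis} classified all homogeneous zero-dimensional Borel spaces. Topological groups are the most familiar homogeneous spaces, so the following problem comes next.

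\begin{question}\label{qmain}
Which zero-dimensional Borel spaces admit the structure of a topological group?
\end{question}

Homogeneity is not sufficient. Van Engelen studied Question \ref{qmain} in \cite{vegroups}, where he treated the spaces of ambiguous class two, that is, the $\bDelta^0_3$ ones. In \cite{veideals} he classified the Borel ideals on $\omega$, which are groups under symmetric difference. That work shows that a zero-dimensional Borel space carries a group structure whenever it is homogeneous, meager in itself and homeomorphic to its square. Whether other groups exist, apart from the Polish ones, was left unsolved.

Later progress has concerned homogeneous spaces and special kinds of groups. Carroy, Medini and M\"uller \cite{cmm} and Medini \cite{medini} extended van Engelen's analysis of homogeneous spaces and of ideals beyond the Borel sets, assuming the Axiom of Determinacy $\AD$. Medini and Zdomskyy \cite{mz} proved that every filter is homeomorphic to its square. Subgroups of prescribed Borel class were constructed by Mauldin \cite{mauldin} and by Farah and Solecki \cite{fs}, and Lupini \cite{lupini} determined the possible classes of Polishable subgroups. As far as we know, Question \ref{qmain} has remained open in general. We answer it here.

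\begin{theorem}\label{tmain}
Let $G$ be a zero-dimensional Borel group which is not locally compact. Then $G$ is homeomorphic to $G\times G$. Moreover, $G$ is homeomorphic to $\omega^\omega$, to $\Q\times\omega^\omega$, or to an ideal on $\omega$.
\end{theorem}

Thus van Engelen's sufficient condition is also necessary for non-Polish spaces (Corollary \ref{cchar}). Theorem \ref{tlist} lists all the homeomorphism types without repetitions.

The tool comes from the games by which Motto Ros \cite{mr} represents piecewise defined functions. In those games player $\pII$ fills a table with infinitely many rows. Control rows decide which of the other rows are activated, and her output is read off the first activated one. Declaring the answer to be negative when no row is activated gives an operation on sets, called $\Sigma^\xi$ in \cite{mr}. We show that inside a dense proper subgroup a whole table with closed control sets can be played on a single row. Together with closure under intersections, this turns out to characterize the complexity of subgroups, in any dimension.

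\begin{theorem}\label{tclasses}
The Wadge classes of the non-closed Borel subgroups of Polish groups are exactly the nonselfdual Borel Wadge classes, other than $\{\emptyset\}$, which are closed under finite intersections and under tables with closed control sets.
\end{theorem}

The main difficulty is closure under intersections. Player $\pII$ can run two reductions on two rows and multiply the results. The product gives the right answer unless both rows fall outside the subgroup, in which case they may cancel. So multiplication only shows that the dual class is closed under \emph{disjoint} unions. We prove that for a nonselfdual Wadge class this already implies closure under all finite unions.

Section \ref{sprelim} fixes the notation and states the results we quote. Section \ref{sunions} proves the theorem on disjoint unions. In Section \ref{stables} we play tables inside groups and prove Theorem \ref{tclasses}, and in Section \ref{sclass} we apply this to the classification. Section \ref{sfinal} explains the exceptional space $\Q\times\omega^\omega$ and raises two questions.

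\section{Preliminaries and notation}\label{sprelim}

We work in $\mathsf{ZF}+\mathsf{DC}$ and follow \cite{kechris} for undefined notions. Spaces and groups are separable and metrizable, and $\approx$ denotes homeomorphism. A space is \emph{Borel} if it is a Borel subset of some, equivalently every, Polish space containing it. We write $\Bai=\omega^\omega$, $\neg A=\Bai\setminus A$ and $N_s=\{x\in\Bai\mid s\subseteq x\}$, and we view $\Can$ as a closed subset of $\Bai$. An \emph{ideal} on a countably infinite set is proper and contains the finite sets; it has the topology inherited from the Cantor space.

The word \emph{tame} can be read throughout in either of two ways: as ``Borel'', or, assuming $\AD$, as ``arbitrary''. All statements and proofs are valid under both readings. In particular, under $\AD$ Theorems \ref{tmain} and \ref{tclasses} hold with the word ``Borel'' deleted.

A \emph{pointclass} is a nonempty family of tame subsets of $\Bai$ closed under continuous preimages. Its dual is $\check\Gamma=\{\neg A\mid A\in\Gamma\}$, and $\Delta_\Gamma=\Gamma\cap\check\Gamma$. An \emph{algebra} is a pointclass closed under complements and finite unions. We write $A\leq_\W B$ if $A=f^{-1}(B)$ for some continuous $f\colon\Bai\to\Bai$. A \emph{Wadge class} is a pointclass of the form $[B]=\{A\mid A\leq_\W B\}$, and $B$ is then \emph{complete} for it. The set $B$ and the class $[B]$ are \emph{selfdual} if $B\leq_\W\neg B$. A pointclass $\Gamma$ has the \emph{separation property} if any two disjoint sets in $\Gamma$ are separated by a set in $\Delta_\Gamma$. Finally, $\Dtwo$ is the class of all intersections of a $\bSigma^0_2$ set with a $\bPi^0_2$ set.

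We use four standard facts about tame sets.

\begin{enumerate}[(W1)]
\item (Wadge, Martin--Monk; see \cite{vwdegrees} and \cite[\S21.E]{kechris}.) For all $A,B$, either $A\leq_\W B$ or $\neg B\leq_\W A$. Hence for all pointclasses $\Gamma,\Theta$, either $\Gamma\subseteq\Theta$ or $\check\Theta\subseteq\Gamma$. The relation $<_\W$ is well-founded.
\item (Steel, Van Wesep; see \cite{vwdegrees,cmm}.) If $A$ is selfdual, there are a partition $\langle E_n\mid n\in\omega\rangle$ of $\Bai$ into clopen sets and nonselfdual sets $A_n<_\W A$ such that $A\cap E_n=A_n\cap E_n$ for all $n$.
\item (Steel \cite{steelsep}, Van Wesep \cite{vwsep}.) If $\Gamma$ is a nonselfdual Wadge class containing $\emptyset$ and $\Bai$, then exactly one of $\Gamma,\check\Gamma$ has the separation property.
\item If $\Gamma$ is a nonselfdual Wadge class, $A\in\Gamma$, $Z\subseteq\Bai$, and $f\colon Z\to\Bai$ is continuous, then $f^{-1}(A)=B\cap Z$ for some $B\in\Gamma$.
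\end{enumerate}

Fact (W4) holds because $\Gamma$ consists of the results of applying a fixed $\omega$-ary Boolean operation to sequences of open sets. This is a theorem of Wadge for Borel classes and of Van Wesep under $\AD$; see \cite{wadge,vwthesis,cmmconstr}.

On the topological side we use Lavrentiev's theorem that homeomorphisms between subsets of Polish spaces extend to homeomorphisms between $G_\delta$ sets \cite[3.9]{kechris}, and the following characterizations. Here ``nowhere $P$'' means that no nonempty open subspace has the property $P$.

\begin{theorem}[Sierpi\'nski, Alexandroff--Urysohn \cite{au}, van Mill \cite{vanmill}]\label{tlow}
Let $X$ be a nonempty zero-dimensional space.
\begin{enumerate}[i)]
\item If $X$ is countable and has no isolated points, then $X\approx\Q$.
\item If $X$ is $\sigma$-compact, nowhere countable and nowhere locally compact, then $X\approx\Q\times\Can$.
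\item If $X$ is a countable union of closed Polish subspaces, nowhere $\sigma$-compact and nowhere Polish, then $X\approx\Q\times\Bai$.
\end{enumerate}
\end{theorem}

The closure hypothesis in the next theorem is stronger than the ``reasonable closure'' that Steel requires.

\begin{theorem}[Steel {\cite[Theorem 2]{steelhomeo}}; see also \cite{cmm}]\label{tsteel}
Let $\Theta$ be a family of tame subsets of $\Can$. Assume that $\varphi^{-1}(A)\cup F\in\Theta$ whenever $A\in\Theta$, $\varphi$ is a continuous map from a $G_\delta$ subset of $\Can$ into $\Can$, and $F\subseteq\Can$ is $F_\sigma$. Let $X,Y\subseteq\Can$ be meager. Suppose that for every nonempty clopen $V\subseteq\Can$ the sets $X\cap V$ and $Y\cap V$ belong to $\Theta$, while their complements in $\Can$ do not. Then $X\approx Y$.
\end{theorem}

\section{Disjoint unions in Wadge classes}\label{sunions}

We begin with the classes whose ambiguous part is an algebra. The next lemma is known, and the arguments are those of Steel \cite{steelclosure} and Van Wesep \cite{vwsep}. We include them because they are short.

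\begin{lemma}\label{lred}
Let $\Lambda$ be a nonselfdual Wadge class such that $\Delta_\Lambda$ is an algebra and $\check\Lambda$ has the separation property.
\begin{enumerate}[i)]
\item $\check\Lambda$ is closed under finite unions, so $\Lambda$ is closed under finite intersections.
\item Every finite union of sets in $\Lambda$ is a finite disjoint union of sets in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the union of two sets in $\check\Lambda$ is not in $\check\Lambda$. By (W1), a complete set $C$ for $\Lambda$ can be written as $C_0\cup C_1$ with $C_i\in\check\Lambda$. Separating $C_i$ from $\neg C$, we get $D_i\in\Delta_\Lambda$ with $C_i\subseteq D_i\subseteq C$. Then $C=D_0\cup D_1\in\Delta_\Lambda$, which is impossible. This proves \textit{i)}.

By (W3) there are disjoint $C_0,C_1\in\Lambda$ which no set in $\Delta_\Lambda$ separates. Given $B_0,B_1\in\Lambda$, consider the game in which $\pI$ and $\pII$ alternately play the digits of reals $x$ and $y$. Player $\pII$ wins if $x\notin B_0\cup B_1$, or if $x\in B_i$ and $y\in C_i$ for some $i$. This game is determined.

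A winning strategy for $\pI$ would give a continuous $g$ for which the sets $\neg g^{-1}(B_0)$ and $\neg g^{-1}(B_1)$ are disjoint and contain $C_0$ and $C_1$ respectively. These sets are in $\check\Lambda$, so $C_0$ and $C_1$ would be separated by a set in $\Delta_\Lambda$. Hence $\pII$ has a winning strategy. If $f$ is the induced continuous function, the sets $B_i'=B_i\cap f^{-1}(C_i)$ are disjoint, belong to $\Lambda$ by \textit{i)}, and have union $B_0\cup B_1$. Since $B'_i\subseteq B_i$, applying this to each pair of members of a finite family in turn gives \textit{ii)}.
\end{proof}

We say that $\Gamma$ is \emph{closed under disjoint unions} if $A\cup B\in\Gamma$ for all disjoint $A,B\in\Gamma$.

\begin{theorem}\label{tunions}
Let $\Gamma$ be a nonselfdual Wadge class which contains $\emptyset$ and $\Bai$ and is closed under disjoint unions. Then $\Gamma$ is closed under finite unions. Moreover, one of the following holds:
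\begin{enumerate}[(a)]
\item $\Delta_\Gamma$ is an algebra;
\item $\Gamma=\{P\cup Q\mid P\in\Lambda,\ Q\in\check\Lambda\}$ for a Wadge class $\Lambda$ such that both $\Lambda$ and $\check\Lambda$ are closed under finite unions.
\end{enumerate}
\end{theorem}

\begin{proof}
By (W1), the algebras are linearly ordered by inclusion. One of them, $\{\emptyset,\Bai\}$, is contained in $\Gamma$. So the union $\A$ of all algebras contained in $\Gamma$ is the largest such algebra. Since $\Gamma$ is nonselfdual, $\A\neq\Gamma$. Let $A$ be $<_\W$-minimal in $\Gamma\setminus\A$. Then every $B<_\W A$ belongs to $\A$, and by (W1) we have $\A\subseteq[A]\cap[\neg A]$. We will repeatedly use the following consequence of the maximality of $\A$:
\begin{equation}\label{emax}
\text{no algebra contained in $\Gamma$ has $A$ as an element.}
\end{equation}

\begin{claim}
$A$ is nonselfdual, and $[A]\cap[\neg A]=\A$.
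\end{claim}

\begin{proof}
Let $\A'$ consist of the sets which agree with a member of $\A$ on each piece of some countable clopen partition of $\Bai$. Taking common refinements shows that $\A'$ is an algebra. Gluing reductions shows that $\A'\subseteq[A]\subseteq\Gamma$. If $A$ were selfdual, then $A\in\A'$ by (W2), against \eqref{emax}. So $A$ is nonselfdual. Every $B\in[A]\cap[\neg A]$ then satisfies $B<_\W A$, and therefore lies in $\A$.
\end{proof}

By (W3), we can choose $\Lambda\in\{[A],[\neg A]\}$ so that $\check\Lambda$ has the separation property. Then $\Delta_\Lambda=\A$, and Lemma \ref{lred} applies to $\Lambda$.

If $\Gamma=\check\Lambda$, then $\Gamma$ is closed under finite unions by part \textit{i)} of the lemma. If $\Gamma=\Lambda$, the same follows from part \textit{ii)} and closure under disjoint unions. In both cases (a) holds. So assume that $\Gamma$ is neither $\Lambda$ nor $\check\Lambda$. Then $\Gamma\supsetneq[A]$, and (W1) gives $\Lambda\cup\check\Lambda\subseteq\Gamma$.

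\begin{claim}
$\Lambda$ is closed under finite unions.
\end{claim}

\begin{proof}
Let $\Lambda^*$ be the pointclass of finite unions of sets in $\Lambda$. By Lemma \ref{lred}, $\Lambda^*$ is closed under finite unions and finite intersections, and $\Lambda^*\subseteq\Gamma$. Suppose that $\Lambda^*\neq\Lambda$. Then $\check\Lambda\subseteq\Lambda^*$ by (W1). The complement of a set in $\Lambda^*$ is a finite intersection of sets in $\check\Lambda$, so it is again in $\Lambda^*$. Thus $\Lambda^*$ is an algebra containing $A$, against \eqref{emax}.
\end{proof}

Now put $\Theta=\{P\cup Q\mid P\in\Lambda,\ Q\in\check\Lambda\}$. This pointclass is closed under finite unions, because $\Lambda$ and $\check\Lambda$ are. Each $P\cup Q$ in it is the disjoint union of $P\setminus Q\in\Lambda$ and $Q\in\check\Lambda$, so $\Theta\subseteq\Gamma$.

Suppose that $\Gamma\neq\Theta$. By (W1), $\Gamma$ includes $\check\Theta$, which is the class of differences of two sets in $\Lambda$. Hence $\Gamma$ contains all finite disjoint unions of such differences. Since $\Lambda$ is a lattice of sets containing $\emptyset$ and $\Bai$, these unions form the algebra generated by $\Lambda$. This contradicts \eqref{emax}. Therefore $\Gamma=\Theta$, and (b) holds.
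\end{proof}

\section{Tables and subgroups}\label{stables}

\subsection{The Wadge class of a subgroup}

Let $G$ be a tame subgroup of a Polish group $H$. Since $H$ need not be zero-dimensional, we measure the complexity of $G$ by pulling it back to $\Bai$.

\begin{defin}
The \emph{Wadge class of $G$ in $H$} is
\[\Gamma(G,H)=\{f^{-1}(G)\mid f\colon\Bai\to H\text{ is continuous}\}.\]
\end{defin}

Fix a complete metric on $H$ and nonempty open sets $U_s\subseteq H$, for $s\in\omega^{<\omega}$, such that $U_\emptyset=H$, $U_s=\bigcup_nU_{s\conc n}$, $\overline{U_{s\conc n}}\subseteq U_s$, and $U_{s\conc n}$ has diameter at most $2^{-|s|}$. Let $\pi(y)$ be the unique point of $\bigcap_kU_{y\restriction k}$. Then $\pi\colon\Bai\to H$ is continuous and $\pi(N_s)=U_s$. We put $B_G=\pi^{-1}(G)$.

\begin{lemma}\label{llift}
If $Z$ is zero-dimensional and $f\colon Z\to U_s$ is continuous, then $f=\pi\circ\tilde f$ for some continuous $\tilde f\colon Z\to N_s$. In particular, $\Gamma(G,H)=[B_G]$.
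\end{lemma}

\begin{proof}
Put $Z_s=Z$. Given a clopen set $Z_t\subseteq f^{-1}(U_t)$, partition it into possibly empty clopen sets $Z_{t\conc n}\subseteq f^{-1}(U_{t\conc n})$. Let $\tilde f(z)$ be the union of those $t\supseteq s$ for which $z\in Z_t$.
\end{proof}

\begin{lemma}\label{llocal}
Suppose that $G$ is dense in $H$, and let $\Gamma=\Gamma(G,H)$.
\begin{enumerate}[i)]
\item For every $A\in\Gamma$ and every nonempty open $U\subseteq H$ there is a continuous $f\colon\Bai\to U$ with $A=f^{-1}(G)$. Hence for every $s$ there is a continuous reduction of $A$ to $B_G$ with range in $N_s$.
\item $\Gamma$ is nonselfdual.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=h^{-1}(G)$ with $h$ continuous. By density, the sets $gU$ with $g\in G$ cover $H$. So there are a clopen partition $\langle E_n\mid n\in\omega\rangle$ of $\Bai$ and $g_n\in G$ with $h(E_n)\subseteq g_nU$. Put $f(x)=g_n^{-1}h(x)$ for $x\in E_n$. The second sentence of \textit{i)} follows from Lemma \ref{llift}.

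If $B_G$ were selfdual, by (W2) it would agree on some $N_s$ with a set $A_0<_\W B_G$. A reduction of $B_G$ to itself with range in $N_s$ would then show that $B_G\leq_\W A_0$, a contradiction.
\end{proof}

\subsection{Playing a table on one row}

\begin{defin}
A \emph{table} over a pointclass $\Gamma$ is a sequence $\langle F_n,A_n\mid n\in\omega\rangle$ of closed sets $F_n\subseteq\Bai$, the \emph{control sets}, and sets $A_n\in\Gamma$. Row $n$ is \emph{activated} by $x$ if $x\in F_n$. The \emph{value} of the table is the set of those $x$ which activate some row and belong to $A_n$ for the first row $n$ they activate, that is,
\[\bigcup_n\Bigl((A_n\cap F_n)\setminus\bigcup_{k<n}F_k\Bigr).\]
We say that $\Gamma$ is \emph{closed under tables} if it contains the value of every table over $\Gamma$.
\end{defin}

The values of tables over $[B]$ are the continuous preimages of the set $\Sigma^2(B)$ of \cite{mr}. Closure under tables will mostly be applied in the following form:
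\begin{equation}\label{eglue}
\parbox{0.85\textwidth}{if $A$ is covered by countably many closed sets, and on each of them $A$ agrees with a set in $\Gamma$, then $A\in\Gamma$.}
\end{equation}

\begin{proposition}\label{ptable}
If $G$ is a dense proper tame subgroup of $H$, then $\Gamma(G,H)$ is closed under tables.
\end{proposition}

\begin{proof}
The subgroup $G$ has the Baire property and is not clopen, so it is meager by Pettis' theorem \cite[9.9]{kechris}. Fix dense open sets $O_n\subseteq H$ whose intersection misses $G$. Let $\langle F_n,A_n\mid n\in\omega\rangle$ be a table over $\Gamma(G,H)$, with value $A$. By Lemma \ref{llocal}, for all $n$ and $s$ there is a continuous reduction $f_{n,s}\colon\Bai\to N_s$ of $A_n$ to $B_G$.

We describe a strategy for $\pII$ in the Wadge game for $A$ and $B_G$, in the version where she may play a finite sequence at each turn. She keeps a current row $n$ and a sequence $s$ which she has already played. Initially $n=0$ and $s=\emptyset$. Suppose that $\pI$ has played $u$.
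\begin{quote}
If $N_u$ meets $F_n$, she extends her output to the longest $t$ of length at most $\max\{|u|,|s|\}$ such that $f_{n,s}(N_u)\subseteq N_t$.

If $N_u$ misses $F_n$, she properly extends her output to some $s'$ with $U_{s'}\subseteq O_n$, and she replaces $(n,s)$ by $(n+1,s')$.
\end{quote}
The second move is always possible. Indeed, if $t$ is her current output, then $U_t$ meets $O_n$, and some branch extending $t$ is mapped by $\pi$ into $O_n$.

Let $x$ be the real played by $\pI$, and let $y$ be the output of $\pII$. If $n$ is the first row activated by $x$, then she reaches row $n$ with some $s$ and never leaves it. So $y=f_{n,s}(x)$, and
\[y\in B_G\iff x\in A_n\iff x\in A.\]
If $x$ activates no row, she leaves every row. Then $y$ is infinite and $\pi(y)\in\bigcap_nO_n$, so $y\notin B_G$; and also $x\notin A$. Each digit of $y$ depends on finitely many digits of $x$, so $A\leq_\W B_G$.
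\end{proof}

\begin{proposition}\label{pinter}
If $G$ is a dense proper tame subgroup of $H$, then $\Gamma(G,H)$ is closed under finite intersections.
\end{proposition}

\begin{proof}
The class $\Gamma=\Gamma(G,H)$ contains $\emptyset$ and $\Bai$, and it is a nonselfdual Wadge class by Lemmas \ref{llift} and \ref{llocal}. Let $A=f^{-1}(G)$ and $B=g^{-1}(G)$ be sets in $\Gamma$ with $A\cup B=\Bai$. For each $x$, at least one of $f(x),g(x)$ is in $G$. Therefore $f(x)g(x)\in G$ if and only if both are in $G$, and so $A\cap B\in\Gamma$. This says that $\check\Gamma$ is closed under disjoint unions. By Theorem \ref{tunions}, $\check\Gamma$ is closed under finite unions.
\end{proof}

\subsection{The classes which occur}

\begin{defin}
A nonselfdual Wadge class other than $\{\emptyset\}$ is \emph{admissible} if it is closed under finite intersections and under tables. An admissible class is \emph{large} if it is not contained in $\Dtwo$.
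\end{defin}

An admissible class $\Gamma$ contains $\Bai$, so it includes $\bSigma^0_2$ by closure under tables. If $\Gamma\neq\bSigma^0_2$, then it includes $\bPi^0_2$ by (W1), and hence it includes $\Dtwo$.

\begin{lemma}\label{lcantor}
Every admissible class $\Gamma$ has a complete set $A\subseteq\Can$.
\end{lemma}

\begin{proof}
If $\Gamma=\bSigma^0_2$, take a countable dense subset of $\Can$. Otherwise, let $e$ be a homeomorphism of $\Bai$ onto a $G_\delta$ subset of $\Can$, and let $A=e(A_0)$ with $A_0$ complete for $\Gamma$. By (W4) applied to $e^{-1}$, the set $A$ is the intersection of a set in $\Gamma$ with $e(\Bai)\in\bPi^0_2\subseteq\Gamma$. So $A\in\Gamma$, and $e$ reduces $A_0$ to $A$.
\end{proof}

The following theorem contains Theorem \ref{tclasses}. Spanning a subspace by part of an independent Cantor set is a classical device; compare \cite{mauldin}.

\begin{theorem}\label{tadm}
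Let $E$ be either the Cantor group, viewed as a vector space over $\mathbb{F}_2$, or an infinite-dimensional separable real Banach space. For a pointclass $\Gamma$ the following are equivalent:
\begin{enumerate}[i)]
\item $\Gamma=\Gamma(G,H)$ for a non-closed tame subgroup $G$ of a Polish group $H$;
\item $\Gamma$ is admissible;
\item $\Gamma=\Gamma(G,E)$ for a non-closed tame linear subspace $G$ of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \textit{iii)} implies \textit{i)}. Assume \textit{i)}, and let $K$ be the closure of $G$. The class $\Gamma(G,K)$ is admissible by Lemma \ref{llocal} and Propositions \ref{ptable} and \ref{pinter}, and it is contained in $\Gamma(G,H)$. Conversely, let $f\colon\Bai\to H$ be continuous and let $F=f^{-1}(K)$. If $F=\emptyset$, then $f^{-1}(G)=\emptyset$. Otherwise take a retraction $r\colon\Bai\to F$; then $f^{-1}(G)=F\cap(f\circ r)^{-1}(G)$. In both cases $f^{-1}(G)\in\Gamma(G,K)$, and \textit{ii)} follows.

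Now assume \textit{ii)}. For each $n$, the linearly dependent $n$-tuples form a closed nowhere dense subset of $E^n$. By the Mycielski--Kuratowski theorem \cite[19.1]{kechris}, there is a continuous injection $x\mapsto v_x$ of $\Can$ onto a linearly independent subset of $E$. Let $A\subseteq\Can$ be complete for $\Gamma$, and let $G$ be the span of $\{v_x\mid x\in A\}$. Since $v_x\in G$ exactly when $x\in A$, we have $\Gamma\subseteq\Gamma(G,E)$. (Here we compose with a retraction onto $\Can$: for $A'\in\Gamma$, a reduction to $A$ can be taken with range in $\Can$. For the set $A$ of Lemma \ref{lcantor} this is clear when $\Gamma\neq\bSigma^0_2$, and it is the usual completeness of a countable dense subset of $\Can$ otherwise.) In particular, $G$ is not closed.

For $k\in\omega$, $S\subseteq2^k$ and $m\geq1$, let $K_{S,m}$ be the set of all sums $\sum_{s\in S}c_sv_{x_s}$, where $s\subseteq x_s\in\Can$ and $1/m\leq|c_s|\leq m$. In the case of the Cantor group we take $c_s=1$. These countably many compact sets cover $G$. By independence and compactness, each $x_s$ is a continuous function of the sum. The sum belongs to $G$ exactly when all the $x_s$ belong to $A$. This shows that $G$ is tame.

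If $f\colon\Bai\to E$ is continuous, then by (W4) and closure under intersections, $f^{-1}(G)$ agrees with a set in $\Gamma$ on each closed set $f^{-1}(K_{S,m})$. By \eqref{eglue}, $f^{-1}(G)\in\Gamma$. Thus $\Gamma(G,E)=\Gamma$.
\end{proof}

\section{Applications to zero-dimensional groups}\label{sclass}

\subsection{Large classes}

To apply Theorem \ref{tsteel} we need one more closure property. Results of this kind for the classes of homogeneous spaces appear in \cite{vethesis,cmm}. Here it follows from Theorem \ref{tunions} and a table.

\begin{proposition}\label{plarge}
Let $\Gamma$ be a large admissible class, and let $\Theta$ be $\Gamma$ or $\check\Gamma$.
\begin{enumerate}[i)]
\item If $A\in\Gamma$ and $F\in\bSigma^0_2$, then $A\cup F\in\Gamma$.
\item If $A\in\Theta$ and $\varphi\colon P\to\Bai$ is continuous, where $P\in\bPi^0_2$, then $\varphi^{-1}(A)\in\Theta$.
\item If $X,Y\subseteq\Bai$, $X\approx Y$ and $X\in\Theta$, then $Y\in\Theta$.
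\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\bSigma^0_2\subseteq\Delta_\Gamma$. To prove \textit{i)}, apply Theorem \ref{tunions} to $\check\Gamma$.

Suppose first that (b) holds, so that $\Gamma=\{P\cap Q\mid P\in\Lambda,\ Q\in\check\Lambda\}$. If $\bSigma^0_2\nsubseteq\Delta_\Lambda$, then by (W1) one of $\Lambda,\check\Lambda$ is contained in $\bSigma^0_2$. That gives $\Gamma\subseteq\Dtwo$, contrary to largeness. So $\bSigma^0_2\subseteq\Delta_\Lambda$, and
\[(P\cap Q)\cup F=(P\cup F)\cap(Q\cup F)\in\Gamma.\]

Suppose now that $\Delta_\Gamma$ is an algebra and that \textit{i)} fails. By (W1), a complete set $C$ for $\check\Gamma$ has the form $A\cup F$ with $A\in\Gamma$ and $F\in\bSigma^0_2$. We will show that $C\in\Gamma$, which is a contradiction.

The set $P=\neg F$ is a nonempty zero-dimensional Polish space, so it is homeomorphic to a closed subset, and hence to a retract, of $\Bai$. Fix continuous maps $e\colon P\to\Bai$ and $r\colon\Bai\to P$ with $r\circ e=\mathrm{id}_P$. The set $D=r^{-1}(C)=r^{-1}(A)$ belongs to $\Delta_\Gamma$, and $e^{-1}(D)=C\cap P$. There are a clopen partition $\langle E_n\mid n\in\omega\rangle$ of $\Bai$ and nonselfdual sets $D_n\leq_\W D$ such that $D$ agrees with $D_n$ on $E_n$. This is (W2) if $D$ is selfdual, and it is trivial otherwise.

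By (W4), choose $B_n\in[D_n]\subseteq\Delta_\Gamma$ with $B_n\cap P=e^{-1}(D_n)$. Choose also open sets $V_n\subseteq\Bai$ with $V_n\cap P=e^{-1}(E_n)$. On $V_n$ the set $C$ agrees with $B_n\cup F$, which is in the algebra $\Delta_\Gamma$. The closed set $\neg\bigcup_nV_n$ is contained in $F$, so there $C$ agrees with $\Bai$. Each $V_n$ is a countable union of closed sets, so \eqref{eglue} gives $C\in\Gamma$. This proves \textit{i)}.

Both $\Gamma$ and $\check\Gamma$ are therefore closed under intersections with $\bPi^0_2$ sets, and \textit{ii)} follows from (W4). Part \textit{iii)} follows from \textit{ii)} and Lavrentiev's theorem.
\end{proof}

Large classes are realized by ideals. Ideals generated by branches of the binary tree go back to Lutzer, van Mill and Pol \cite{lmp}, and for Borel classes the next result is contained in van Engelen's work \cite{veideals}.

\begin{proposition}\label{pideal}
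For every large admissible class $\Gamma$ there is a tame ideal $I_\Gamma$ such that $\Gamma(I_\Gamma,\Can)=\Gamma$.
\end{proposition}

\begin{proof}
Identify the power set of $2^{<\omega}$ with $\Can$. Let $A\subseteq\Can$ be the complete set for $\Gamma$ constructed in Lemma \ref{lcantor}. For $x\in\Can$ put $b_x=\{x\restriction n\mid n\in\omega\}$. Let $I_\Gamma$ be the ideal generated by the finite sets and the sets $b_x$ with $x\in A$. Distinct branches have finite intersection, so $b_x\in I_\Gamma$ exactly when $x\in A$. Hence $\Gamma\subseteq\Gamma(I_\Gamma,\Can)$, and it remains to show that $I_\Gamma\in\Gamma$.

For $a\subseteq2^{<\omega}$ and $s\in2^{<\omega}$, let $a_s=\{t\in a\mid s\subseteq t\}$. The set $P_s$ of those $a$ for which $a_s$ is an infinite chain is $G_\delta$, and $\varphi_s(a)=\bigcup a_s$ is continuous on $P_s$. By Proposition \ref{plarge},
\[C_s=\varphi_s^{-1}(A)\cup\{a\mid a_s\text{ is finite}\}\in\Gamma.\]
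The closed sets $K_k=\{a\mid a_s\text{ is a chain for every }s\in2^k\}$ cover $I_\Gamma$. On $K_k$ the ideal $I_\Gamma$ agrees with $\bigcap_{s\in2^k}C_s\in\Gamma$. So $I_\Gamma\in\Gamma$ by \eqref{eglue}.
\end{proof}

\subsection{The classification}

Every separable metrizable group $G$ is a dense subgroup of a Polish group $\widehat G$, its two-sided completion. We write $\Gamma(G)=\Gamma(G,\widehat G)$. If $G$ is tame and not Polish, then $\Gamma(G)$ is admissible. In that case $G$ is dense and meager in $\widehat G$, so it is meager in itself.

\begin{lemma}\label{lcopy}
Let $G$ be a zero-dimensional tame group which is not Polish, and let $\Gamma=\Gamma(G)$.
\begin{enumerate}[i)]
\item $G$ is homeomorphic to a set in $\Gamma$.
\item If $\Gamma$ is large, no nonempty open subspace of $G$ is homeomorphic to a set in $\check\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{llift}, the inclusion of $G$ into $\widehat G$ lifts to a continuous $\iota\colon G\to\Bai$ with $\pi\circ\iota=\mathrm{id}_G$. Then $\iota$ is an embedding, and $\iota(G)=\{y\in B_G\mid\iota(\pi(y))=y\}$ is closed in $B_G$. Hence $\iota(G)\in\Gamma$.

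For \textit{ii)}, let $U\subseteq\widehat G$ be nonempty and open. Suppose that $j$ is a homeomorphism of $G\cap U$ onto some $Y\in\check\Gamma$. By Lavrentiev's theorem, $j$ extends to a continuous injection $\tilde\jmath\colon P\to\Bai$, where $P$ is a $G_\delta$ set with $G\cap U\subseteq P\subseteq U$. By Lemma \ref{llocal}, there is a continuous $f\colon\Bai\to U$ with $B_G=f^{-1}(G)$. Then $B_G$ is the preimage of $Y$ under the continuous map $\tilde\jmath\circ f$, whose domain $f^{-1}(P)$ is $\bPi^0_2$. Proposition \ref{plarge} gives $B_G\in\check\Gamma$, although $\Gamma$ is nonselfdual.
\end{proof}

\begin{proposition}\label{pinvariant}
Let $G$ and $G'$ be zero-dimensional tame groups which are not Polish.
\begin{enumerate}[i)]
\item If $\Gamma(G)$ is not large, then $G$ is homeomorphic to $\Q$, $\Q\times\Can$ or $\Q\times\Bai$.
\item If $\Gamma(G)$ is large, then $G\approx G'$ if and only if $\Gamma(G)=\Gamma(G')$.
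\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma(G)$. If $\Gamma\subseteq\Dtwo$, then by Lemma \ref{lcopy} the group $G$ is a countable union of closed Polish subspaces. Being meager in itself, it has no isolated points and is nowhere Polish, hence nowhere locally compact. Countably many translates of any nonempty open set cover $G$. So $G$ is either countable or nowhere countable, and it is either $\sigma$-compact or nowhere $\sigma$-compact. Now \textit{i)} follows from Theorem \ref{tlow}.

Let $\Gamma$ be large, and suppose that $\Gamma(G')=\Gamma$. Since $G$ and $G'$ have no isolated points, they have dense copies $X,X'\subseteq\Can$, and these copies are meager. Let $\Theta=\{A\in\Gamma\mid A\subseteq\Can\}$. By Proposition \ref{plarge}, $\Theta$ satisfies the closure hypothesis of Theorem \ref{tsteel}.

Let $V\subseteq\Can$ be nonempty and clopen. By Lemma \ref{lcopy} and Proposition \ref{plarge}, $X\cap V\in\Gamma\setminus\check\Gamma$. The complement of $X\cap V$ in $\Can$ is not in $\Theta$, for otherwise adding the open set $\neg\Can$ to it would show that $X\cap V\in\check\Gamma$. The same holds for $X'$. Theorem \ref{tsteel} gives $X\approx X'$.

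Conversely, suppose that $G\approx G'$. By Lemma \ref{lcopy}, $G$ has a copy $Y\in\Gamma(G')$. By the same lemma and Proposition \ref{plarge}, $Y\in\Gamma\setminus\check\Gamma$, so $[Y]=\Gamma$ by (W1). Thus $\Gamma\subseteq\Gamma(G')$. In particular $\Gamma(G')$ is large, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{theorem}\label{tlist}
Every zero-dimensional tame group is homeomorphic to exactly one of the following spaces, and each of them carries a group structure:
\begin{enumerate}[i)]
\item a nonempty countable discrete space, $\Can$, $\omega\times\Can$, or $\Bai$;
\item $\Q$, $\Q\times\Can$, or $\Q\times\Bai$;
\item $I_\Gamma$, where $\Gamma$ is a large admissible class.
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces in \textit{i)} and \textit{ii)} are pairwise non-homeomorphic, and they are homeomorphic to products of discrete groups and $\Q$. Each $I_\Gamma$ is a dense proper subgroup of the Cantor group, so it is not Polish and $\Gamma(I_\Gamma)=\Gamma$.

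A zero-dimensional Polish group is discrete, or perfect and locally compact, or nowhere locally compact. The classical characterizations of $\Can$ and $\Bai$ \cite[7.4 and 7.7]{kechris} then place it in \textit{i)}. A non-Polish group $G$ falls under \textit{ii)} if $\Gamma(G)$ is not large, and it is homeomorphic to $I_{\Gamma(G)}$ otherwise, by Proposition \ref{pinvariant}.

The same proposition shows that distinct large classes give non-homeomorphic ideals. Finally, if $\Gamma$ is large then $\Dtwo\subseteq\check\Gamma$ by (W1). The spaces in \textit{ii)} have copies in $\Dtwo$, so by Lemma \ref{lcopy} none of them is homeomorphic to $I_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
The space $\Q$ is homeomorphic to the ideal of finite sets. The space $\Q\times\Can$ is homeomorphic to the ideal generated by the columns of $\omega\times\omega$, by Theorem \ref{tlow}. So the second assertion follows from Theorem \ref{tlist}.

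The spaces $\Bai$, $\Q$, $\Q\times\Can$ and $\Q\times\Bai$ are homeomorphic to their squares. In the remaining case $\Gamma(G)$ is large. The completion of $G\times G$ is $\widehat G\times\widehat G$, so by Proposition \ref{pinter}
\[\Gamma(G\times G)=\{A\cap B\mid A,B\in\Gamma(G)\}=\Gamma(G).\]
Proposition \ref{pinvariant} now gives $G\times G\approx G$.
\end{proof}

\begin{corollary}\label{cchar}
A zero-dimensional Borel space which is not Polish admits the structure of a topological group if and only if it is homogeneous, meager in itself, and homeomorphic to its square.
\end{corollary}

\begin{proof}
Sufficiency is the result of van Engelen \cite{veideals} recalled in the introduction. For necessity, a non-Polish Borel group is homogeneous, meager in itself and not locally compact, so Theorem \ref{tmain} applies.
\end{proof}

\begin{corollary}
Every infinite zero-dimensional tame group is homeomorphic to an abelian group in which every element has order at most two.
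\end{corollary}

\begin{proof}
Ideals are such groups, and so are the Cantor group and a countably infinite discrete vector space over $\mathbb F_2$. Every infinite space in Theorem \ref{tlist} is homeomorphic to a countable product of these.
\end{proof}

\section{The exceptional space and open questions}\label{sfinal}

The first two alternatives in Theorem \ref{tmain} cannot be absorbed into the third. For $\Bai$ this is clear, since Borel ideals are meager in themselves. For $\Q\times\Bai$ we give the short argument, without claiming novelty.

\begin{proposition}
No ideal is homeomorphic to $\Q\times\Bai$.
\end{proposition}

\begin{proof}
Suppose that $I$ is such an ideal. By Lavrentiev's theorem, $I=F\cap P$, where $F$ is $F_\sigma$ and $P$ is $G_\delta$ in $\Can$. Since $I$ is not $\sigma$-compact, Hurewicz's theorem \cite[21.18]{kechris} gives a Cantor set $C$ such that $C\setminus I$ is countable and dense in $C$.

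The set $\{(c,a)\in C\times\Can\mid c\cap a\in F\}$ is $F_\sigma$ and contains the comeager set $(C\cap I)\times\Can$. So it contains a nonempty open rectangle $V\times W$. Pick $q\in V\setminus I$. The set $\{a\mid q\cap a\in P\}$ is $G_\delta$ and contains all finite sets, so it is comeager. Hence $q\cap a\in I$ for comeager many $a\in W$. Among these there are two sets whose union is cofinite. Therefore $q\in I$, a contradiction.
\end{proof}

Beyond the Borel sets our proof depends on determinacy, already through (W1). This suggests the following question.

\begin{question}
Is it provable in $\mathsf{ZFC}$ that every zero-dimensional analytic group which is not locally compact is homeomorphic to its square?
\end{question}

In Proposition \ref{pinter}, multiplication could be viewed as transitivity of the coset equivalence relation. Recall that the potential Wadge class of a Borel equivalence relation on a Polish space $X$ is the least class to which it belongs after refining the Polish topology of $X$.

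\begin{question}
Is the potential Wadge class of every Borel equivalence relation closed under finite intersections?
\end{question}

\end{document}
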